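\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Left}{\textsc{Left}}
\newcommand{\Right}{\textsc{Right}}
\newcommand{\Fire}{\textsc{Fire}}

\title{Geometric Tiles Cannot Replace Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Geometric tiles at temperature 1 can simulate the zig-zag systems of the temperature 2 abstract Tile Assembly Model (aTAM), and hence Turing machines. We ask whether they can build everything that temperature 2 builds when only the final result matters, and we show that they cannot. There is a shape that strictly self-assembles in a directed temperature 2 aTAM system, but does not weakly self-assemble at any scale factor in any temperature 1 system of geometric tiles, duples or polyominoes. The temperature 1 system may be undirected, may grow in any order, and may place unmarked tiles anywhere outside the target. In particular, temperature 1 is strictly weaker than temperature 2 for weak self-assembly in the aTAM itself, which was previously known only for directed systems. A second shape shows that geometry does add power: it self-assembles from geometric tiles at temperature 1, but no scaling of it weakly self-assembles at temperature 1 without them.
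\end{abstract}

\section{Introduction}

A molecule can select its neighbors in two ways. It can attract the right ones, holding a newcomer only when several weak bonds form together, or it can obstruct the wrong ones with its shape. Living systems use both. The first mechanism needs carefully tuned binding energies, so a designer of artificial systems would like to know how much can be done with the second alone.

In Winfree's abstract Tile Assembly Model (aTAM)~\cite{Win} the first mechanism is \emph{cooperation}, which is available at temperature 2 and absent at temperature 1. Fu, Patitz, Schweller and Sheline~\cite{FPSS} added the second by giving tile faces rigid geometries. In their geometric model (GTAM), temperature 1 suffices to build $n\times n$ squares from $O(\sqrt{\log n})$ tile types and to simulate every zig-zag temperature 2 system. Duples~\cite{HPRS}, polyominoes~\cite{FHPRS} and a second layer of tiles~\cite{CFS} also give universal computation at temperature 1. It is natural to ask whether cooperation is needed for building anything at all.

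\subsection{Overview}

We compare models by \emph{weak self-assembly}: some tile types are black, and every terminal assembly must have its black tiles exactly on the target set. The order of growth is free, and the rest of the plane may be used as work space. Doty, Patitz and Summers~\cite{DPS} proposed this as the right notion of computing with tiles. We show that cooperation is needed even under this notion, and even if the target may be magnified by any constant factor.

The reason is that at temperature 1 a tile depends on a single line of ancestors, whereas a cooperative tile can join two lines. Our shape contains infinitely many boxes. The inside of each box is a product table of two words, which arrive at two different walls. Planarity prevents one line of ancestors from visiting both walls. The only way into the box is a channel too narrow to carry either word, so no single line can learn both.

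\subsection{Results}

\begin{table}[ht]\small\centering
\begin{tabular}{l|l|c|l}
 & \textbf{Temperature 1 model} & \textbf{Undirected} & \textbf{What is ruled out}\\ \hline
\cite{DPS,MRW,MR} & aTAM & no & weak self-assembly\\
\cite{IU} & aTAM & yes & simulation\\
\cite{HPRS} & duples & yes & simulation, strict self-assembly\\
\cite{HP} & geometric hindrance & yes & simulation\\ \hline
Thm.~\ref{thm:main} & GTAM, duples, polyominoes & yes & weak self-assembly at every scale
\end{tabular}
\caption{Separations of temperature 1 models from the temperature 2 aTAM.}\label{tab}
\end{table}

Our main result, Theorem~\ref{thm:main}, gives a shape $X$ that a directed temperature 2 system builds exactly, and that no temperature 1 system of geometric tiles, duples or polyominoes can weakly self-assemble at any scale, even with finitely many errors. Theorem~\ref{thm:flat} gives a shape $Y$ that separates the temperature 1 GTAM from the temperature 1 aTAM in the same sense.

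Table~\ref{tab} lists the closest earlier work. Meunier et al.~\cite{IU} showed that temperature 1 cannot simulate temperature 2, and Hader and Patitz~\cite{HP} extended this to geometric hindrance. A simulator must reproduce intermediate assemblies, so these results leave open whether the final pattern can be reached some other way. Hendricks et al.~\cite{HPRS} gave a temperature 2 shape that duples cannot \emph{strictly} self-assemble at temperature 1, where no work space is allowed. For weak self-assembly, the work of Doty et al.~\cite{DPS}, completed by~\cite{MRW,MR}, shows that \emph{directed} temperature 1 aTAM systems produce only semilinear sets. To our knowledge no separation in the plane was known for undirected systems, even without geometry and at scale 1. For geometric tiles none was known even in the directed case.

Several of our tools have precedents. The exchange argument of Lemma~\ref{lem:splice} is a form of the window movie lemma of~\cite{IU}. Running infinitely many machines along a ``planter'' and returning their answers to it is due to Lathrop et al.~\cite{LLPS}. Uncomputability and diagonalization were used to separate other classes of tile systems in~\cite{BCDKS,DPST}. Waiting for an opponent to commit to a cell before deciding it goes back to Post~\cite{Post}.

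We do not settle the question of~\cite{DPS} whether undirected temperature 1 aTAM systems produce only semilinear sets. The shapes $X$ and $Y$ are computably enumerable, and we do not claim that they are decidable. Scaling has its standard meaning, in which each cell becomes a solid block, and our proofs use this.

\subsection{Organization of this paper}

Section~\ref{sec:model} defines the models. Section~\ref{sec:main} proves the main theorem, given a temperature 2 construction that it states precisely. Section~\ref{sec:flat} proves the second separation. The appendices contain the two constructions.

\section{Model}\label{sec:model}

\subsection{Basics}

Cells are points of $\mathbb Z^2$, adjacent when at distance 1, and $[n]=\{1,\dots,n\}$. An aTAM system has a finite set of square tile types with a glue on each side, a finite seed, and a temperature $\tau$. A tile may attach at an empty cell if the glues it matches have total strength at least $\tau$. In the GTAM each face also has a geometry, which is a subset of a fixed finite set of slots. A tile may not attach if one of its faces shares a slot with the face it would abut.

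An assembly is \emph{producible} if it results from a finite or infinite sequence of attachments to the seed. A producible assembly is \emph{terminal} if nothing can attach to it. A system is \emph{directed} if it has just one terminal assembly. A set $X$ \emph{strictly self-assembles} if it is the domain of every terminal assembly. It \emph{weakly self-assembles} if, for some choice of black tile types, it is the set of black cells of every terminal assembly. The \emph{$c$-scaling} of $X$ is $X^c=\{(x,y):(\lfloor x/c\rfloor,\lfloor y/c\rfloor)\in X\}$.

\subsection{Hindrance Systems}

One definition covers all the temperature 1 models that we consider.

\begin{definition}
A \emph{hindrance system} has finitely many piece types. Each is a finite connected set of cells, and may be translated. Every cell of every type has its own \emph{label}, which is black or white, so the label on a cell determines the piece covering it. For any two labels on adjacent cells, in each relative position, the system specifies whether they \emph{bind} and whether they \emph{clash}.

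An \emph{assembly} is a set of disjoint pieces, no two of which clash. The seed is a finite assembly connected by bonds. A piece may be added if it binds to a piece already present and the result is an assembly. The system \emph{paints} $Z$ if $Z$ is the set of black cells of every terminal assembly. It is \emph{flat} if no labels clash.
\end{definition}

Temperature 1 systems of square tiles, duples or polyominoes are flat hindrance systems, even with non-diagonal glue functions. A temperature 1 GTAM system is a hindrance system whose clashes are given by its compatibility matrix. In each case painting is weak self-assembly. The seed may lie anywhere, so translating the target makes no difference.

\begin{observation}\label{obs}
\begin{enumerate}
\item[(a)] A finite assembly that contains the seed and is connected by bonds is producible.
\item[(b)] Suppose the system paints $Z$. In every producible assembly, a covered cell is black if and only if it lies in $Z$. Every finite producible assembly has a finite producible extension covering any given finite subset of $Z$.
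\end{enumerate}
\end{observation}
\begin{proof}
For (a), add the pieces in order of distance from the seed in the graph of bonds. For (b), any producible assembly extends to a terminal one: go through all possible placements in a fair order, making each one that is legal.
\end{proof}

\section{Cooperation Is Stronger than Geometry}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a shape $X$ with the following properties.
\begin{enumerate}
\item $X$ strictly self-assembles in a directed temperature 2 aTAM system with a single seed tile.
\item If a hindrance system paints a set $Z$, then for every $c\ge1$ the sets $Z$ and $X^c$ differ in infinitely many cells.
\end{enumerate}
\end{theorem}

\subsection{Construction Overview}

The shape contains one \emph{box} for each large integer $k$. The box has parameters
\[
\kappa=3^k,\qquad m=9^k,\qquad M=27^k .
\]
It is a rectangle $Q$ with $2m+2$ rows, whose border is divided into four parts (Figure~\ref{fig}):
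\begin{itemize}
\item the \emph{floor} $F$ is the bottom row;
\item the \emph{right wall} $R$ is the rest of the rightmost column, and has $2m+1$ cells;
\item the \emph{channel} $C$ consists of the $\kappa$ cells of the top row next to $R$;
\item the \emph{left wall} $L$ consists of all remaining border cells.
\end{itemize}
The box also has a \emph{test cell} $z$, directly above a cell $z'$. Both lie outside $Q$. Appendix~\ref{app:landing} gives the coordinates of all these cells as computable functions of $k$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.55]
\draw[fill=gray!15] (-2,0) rectangle (19,0.8);
\draw[fill=gray!50] (0,0) rectangle (13.8,0.8);
\draw[fill=blue!20] (0,0.8)--(0,4.4)--(11.4,4.4)--(11.4,3.6)--(0.8,3.6)--(0.8,0.8)--cycle;
\draw[fill=red!25] (11.4,3.6) rectangle (13,4.4);
\draw[fill=green!25] (13,0.8) rectangle (13.8,4.4);
\draw (16.6,0.8) rectangle (17.4,1.6); \draw (16.6,0) rectangle (17.4,0.8);
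\node at (7,0.4){$F$}; \node at (6,4){$L$}; \node at (12.2,4){$C$};
\node at (13.4,2.4){$R$}; \node at (6,2.2){$I$};
\node at (17,1.2){$z$}; \node at (17,0.4){$z'$};
\draw[->] (9,3.5)--(9,2.2) node[midway,left]{$u$};
\draw[->] (12.9,2)--(9.2,2) node[midway,below]{$v$};
\end{tikzpicture}
\caption{A box, not to scale. The interior cannot grow until the channel is placed.}\label{fig}
\end{figure}

The \emph{interior} $I$ of $Q$ is divided into $2\times2$ blocks. The southwest cell of a block is its \emph{hole}. Number the block rows from the top. Number from east to west those block columns whose eastern half lies below $L$; there are at least $M$ of them. For $i\in[M]$ and $j\in[m]$, \emph{spot} $(i,j)$ is the hole in block column $i$ and block row $j$. For $u\subseteq[M]$ and $v\subseteq[m]$, let $I(u,v)$ be $I$ with all holes removed except the spots in $u\times v$.

A \emph{script} is an algorithm with input $k$ that may issue the commands
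\[
\Left(u),\qquad \Right(v),\qquad \Fire(f),
\]
in this order, where $u\subseteq[M]$, $v\subseteq[m]$ and $f\in\{0,1\}$. At any point it may halt, or run forever without issuing the next command.

\begin{proposition}\label{prop:build}
For every script there are $k_0$ and a directed temperature 2 aTAM system, with a single seed tile, whose terminal assembly has a domain $X$ of the following form. For each $k\ge k_0$, the set $X\cap(Q\cup\{z,z'\})$ consists exactly of $F$ and $z'$ together with
\begin{itemize}
\item $L$, if the script on input $k$ issues $\Left(u)$;
\item $R$, if it issues $\Right(v)$;
\item $C$, $z$ and $I(u,v)$, if it issues $\Fire(0)$;
\item $C$, $z$ and all of $I$, if it issues $\Fire(1)$.
\end{itemize}
The positions of the boxes do not depend on the script.
\end{proposition}

The proof is in Appendix~\ref{app:build}. In outline, a planter grows along the $x$-axis and supplies the floors. Each box has four \emph{couriers}, which climb along disjoint infinite staircases while running the script. When a courier sees its command, it turns around, descends, and builds its part of the box. The interior then fills cooperatively, carrying $u$ south from $L$ and $v$ west from $R$.

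It remains to write a script that defeats every hindrance system.

\subsection{Traces}

Fix a hindrance system $\mathcal S$ with $N$ labels, a scale $c$, and a box. For the rest of Section~\ref{sec:main}, the symbols $Q,F,L,C,R,I,z,z'$ and $I(u,v)$ denote the $c$-scalings of these sets. We identify a spot with the southwest cell of its $c\times c$ block.

A \emph{trace} $t$ is a set of disjoint pieces, each covering a cell of $C$, together with an equivalence relation on these pieces. The pieces are determined by the labels on the $\kappa c^2$ cells of $C$. Hence the number of traces is at most
\[
\Theta=\big((N+1)\kappa c^2\big)^{\kappa c^2}.
\]
A \emph{wall state} $W$ is a partial labeling of $F\cup L\cup R$.

\begin{definition}
A \emph{filling} for $(W,t)$ is a set of pieces inside $I$ such that:
\begin{enumerate}
\item they are disjoint from each other and from the pieces of $t$;
\item they do not clash with each other, with the pieces of $t$, or with $W$;
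\item using only bonds among these pieces and those of $t$, each of them is connected to a piece of $t$, and any two equivalent pieces of $t$ are connected.
\end{enumerate}
Let $P(W,t)\subseteq[M]\times[m]$ be the set of spots that, for at least one filling, receive a black label from the filling or from $t$.
\end{definition}

The set $P(W,t)$ is computable by exhaustive search. For $P\subseteq[M]\times[m]$, write $\mathrm{pr}_1P\subseteq[M]$ and $\mathrm{pr}_2P\subseteq[m]$ for its projections.

\subsection{The Script}\label{sec:script}

Fix a computable map $k\mapsto(\mathcal S,c)$ that takes each pair of a hindrance system and a scale as its value infinitely often. On input $k$, the script halts at once unless
\begin{equation}\label{ineq}
\Theta<2^m-1\qquad\text{and}\qquad \Theta\,(N+1)^{(2m+1)c^2}<2^M-1 .
\end{equation}
For fixed $N$ and $c$ we have $\log\Theta=O(k3^k)$, so (\ref{ineq}) holds for all large $k$.

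At any moment, call a cell of $Q\cup z$ \emph{reserved} if it is not in $F$ and has not been added by a command already issued. To \emph{audit} an assembly, the script does the following.
\begin{itemize}
\item If some reserved cell is black, it halts.
\item Otherwise, if some reserved cell is covered by a white label, it issues all remaining commands, ending with $\Fire(1)$, and halts. The words used in these commands are arbitrary.
\item Otherwise every reserved cell is empty, and the script continues.
\end{itemize}
The script has four steps. Each search runs through the finite assembly sequences of $\mathcal S$, and may never end.
\begin{enumerate}
\item Search for a finite producible assembly $\alpha_0$ that covers $F\cup z'$. Audit it.
\item Choose a nonempty $u\subseteq[M]$ that differs from $\mathrm{pr}_1P(W,t)$ for every trace $t$ and every wall state $W$ that agrees with $\alpha_0$ on $F$ and leaves $L$ unlabeled. Issue $\Left(u)$. Search for a finite producible extension $\alpha_1$ of $\alpha_0$ that covers $L$. Audit it.
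\item Let $W_1$ be the wall state of $\alpha_1$. Choose a nonempty $v\subseteq[m]$ that differs from $\mathrm{pr}_2P(W_1,t)$ for every trace $t$. Issue $\Right(v)$. Search for a finite producible extension of $\alpha_1$ that covers $R$. Then, for as long as possible, add a piece that either covers a reserved cell or lies in a bounded component of the empty cells. Call the result $\alpha_2$, and audit it.
\item Issue $\Fire(0)$.
\end{enumerate}
The sets $u$ and $v$ exist by (\ref{ineq}), since $R$ has $(2m+1)c^2$ cells. The additions in step 3 come to an end. Only finitely many of them cover a reserved cell, and each of the others shrinks the finite set of empty cells that lie in bounded components.

Let $X$ be the shape that Proposition~\ref{prop:build} gives for this script.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $\mathcal S$ paints a set $Z$ that differs from $X^c$ in only finitely many cells. Choose $k\ge k_0$ assigned to $(\mathcal S,c)$, so large that (\ref{ineq}) holds and $Z$ agrees with $X^c$ on $Q\cup z\cup z'$. We derive a contradiction in this box.

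\begin{lemma}\label{lem:runs}
All three audits find the reserved cells empty, and the script issues $\Fire(0)$.
\end{lemma}
\begin{proof}
Each search asks for an extension covering cells that are in $X^c$ whatever the script does later. So it succeeds, by Observation~\ref{obs}(b). If an audit finds a black reserved cell, the script halts and that cell is not in $X^c$. If it finds only white ones, all of $Q\cup z$ ends up in $X^c$. Both outcomes contradict Observation~\ref{obs}(b).
\end{proof}

Thus $Z$ contains $C$ and $z$, and $Z\cap I=I(u,v)$. Extend $\alpha_2$ to a finite producible assembly $\alpha$ that covers $C\cup z\cup I(u,v)$. The black spots of $\alpha$ are exactly $u\times v$.

Fix an assembly sequence for $\alpha$ that passes through $\alpha_0$, $\alpha_1$ and $\alpha_2$. Give each piece outside the seed a \emph{parent}, namely an earlier piece to which it binds. An \emph{$L$-piece} is a piece that covers a cell of $L$, and an \emph{$R$-piece} is one that covers a cell of $R$. By the audits, the $L$-pieces lie in $\alpha_1\setminus\alpha_0$ and the $R$-pieces lie in $\alpha_2\setminus\alpha_1$. Also, $\alpha_2$ leaves $C\cup I\cup z$ empty.

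\begin{lemma}\label{lem:planar}
No $R$-piece has an $L$-piece as an ancestor.
\end{lemma}
\begin{proof}
Suppose one does. The chain of pieces from the $L$-piece to the $R$-piece lies in $\alpha_2\setminus\alpha_0$, and its union is connected. Let $\pi$ be a shortest lattice path from $L$ to $R$ within this union. Its inner cells avoid $L\cup R$ by minimality. They avoid $F$, which $\alpha_0$ covers, and $C\cup I$, which $\alpha_2$ leaves empty. So they lie outside $Q$. There is at least one inner cell, because $L$ and $R$ are not adjacent. Hence both ends of $\pi$ lie on the cycle formed by the outermost cells of $Q$.

The ends of $\pi$ split this cycle into an arc $a$ through $F$ and an arc $b$ through $C$. The cycle $\pi\cup a$ is completely covered by $\alpha_2$. Among three internally disjoint arcs with common ends in the plane, one lies inside the cycle formed by the other two. That arc is not $\pi$, so there are two cases.

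If $b$ lies inside $\pi\cup a$, then so does a cell of $C$.

Suppose instead that $a$ lies inside $\pi\cup b$. The cells of $\alpha_0$ together with $z$ form a connected set, since $\alpha_0$ covers $z'$. This set misses $\pi\cup b$ and contains inner cells of $a$. So $z$ lies inside $\pi\cup b$. The inside of $\pi\cup b$ consists of the inside of $a\cup b$, the inner part of $a$, and the inside of $\pi\cup a$. As $z$ is outside $Q$, it lies inside $\pi\cup a$.

In both cases some cell of $C\cup z$ lies in a bounded component $U$ of the empty cells of $\alpha_2$. The assembly $\alpha$ covers this cell. The first piece placed in $U$ has neighbors only in $\alpha_2$, so it could have been added to $\alpha_2$ itself. This contradicts step 3.
\end{proof}

Pieces are connected and $\alpha_2$ covers $F\cup L\cup R$. So each piece of $\alpha\setminus\alpha_2$ is of exactly one of three kinds: a \emph{channel piece} covers a cell of $C$, an \emph{inner piece} lies within $I$, and an \emph{outer piece} is disjoint from $Q$.

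\begin{lemma}\label{lem:inner}
The parent and the children of an inner piece are inner pieces or channel pieces.
\end{lemma}
\begin{proof}
Outer pieces are not adjacent to $I$. Pieces of $\alpha_2$ precede all inner pieces, so they are not children of inner pieces. If the parent of an inner piece were in $\alpha_2$, that inner piece could have been added to $\alpha_2$, because removing other pieces cannot create a clash. It would cover a reserved cell, contrary to step 3.
\end{proof}

Let $\beta\subseteq\alpha$ contain the seed and be closed under taking parents. Its \emph{wall state} is its labeling of $F\cup L\cup R$. Its \emph{trace} is the set of its channel pieces, where two are equivalent if bonds among the inner and channel pieces of $\beta$ connect them.

\begin{lemma}\label{lem:splice}
If $\beta$ has wall state $W$ and trace $t$, then $P(W,t)$ contains every black spot of $\beta$, and $P(W,t)\subseteq u\times v$.
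\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inner}, following parents from an inner piece leads through inner pieces to a channel piece. So the inner pieces of $\beta$ form a filling for $(W,t)$. This proves the first claim.

Now replace the inner pieces of $\beta$ by an arbitrary filling for $(W,t)$. The only other pieces of $\beta$ that meet $I$ are those of $t$, and the only other labels adjacent to $I$ are those of $t$ and $W$. Thus no overlap or clash arises.

The result is also connected by bonds. Take a piece of $\beta$ that is not inner, and consider its chain of ancestors back to the seed. By Lemma~\ref{lem:inner}, each maximal run of inner pieces in this chain lies between two channel pieces. These two are equivalent in $t$, so the new filling connects them. Every piece of the new filling is in turn connected to a channel piece.

By Observation~\ref{obs}(a) the result is producible. By Observation~\ref{obs}(b) its black spots lie in $Z$, and therefore in $u\times v$.
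\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain $\beta_L$ from $\alpha$ by deleting the $R$-pieces and their descendants. Obtain $\beta_R$ by deleting the $L$-pieces and their descendants. Both contain the seed and are closed under taking parents.

A piece missing from both would have an $L$-piece and an $R$-piece on its chain of ancestors, counting the piece itself. The $L$-piece was placed first, so this contradicts Lemma~\ref{lem:planar}. Hence $\alpha=\beta_L\cup\beta_R$. Let $P_L$ and $P_R$ be the sets $P(W,t)$ for $\beta_L$ and $\beta_R$. By Lemma~\ref{lem:splice},
\[
P_L\cup P_R=u\times v .
\]

The assembly $\beta_L$ contains $\alpha_1$ and leaves $R$ empty, so its wall state is $W_1$. By step 3, $\mathrm{pr}_2P_L\ne v$. Choose $j\in v\setminus\mathrm{pr}_2P_L$. Then $u\times\{j\}\subseteq P_R$, and so $\mathrm{pr}_1P_R=u$. But $\beta_R$ contains $\alpha_0$ and leaves $L$ empty. Its wall state is therefore one of those considered in step 2, which gives $\mathrm{pr}_1P_R\ne u$. This is a contradiction.
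\end{proof}

\section{Geometry Is Stronger than Flat Tiles}\label{sec:flat}

A geometric tile can read a solid wall that is among its ancestors. A flat tile learns nothing from a solid wall to which it does not bind. So one word is enough to defeat flat systems.

\begin{theorem}\label{thm:flat}
There is a shape $Y$ that strictly self-assembles in a directed temperature 1 GTAM system with the following property. If a flat hindrance system paints a set $Z$, then for every $c\ge1$ the sets $Z$ and $Y^c$ differ in infinitely many cells.
\end{theorem}

We use \emph{low boxes}, which have $m=1$ and the same $\kappa$ and $M$ as before. Appendix~\ref{app:low} proves the following.

\begin{proposition}\label{prop:low}
For low boxes, and for scripts that always use $v=\{1\}$, Proposition~\ref{prop:build} holds with a directed temperature 1 GTAM system in place of the temperature 2 aTAM system.
\end{proposition}

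\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For a flat system, $P(W,t)$ does not depend on $W$, and we write it as $P(t)$. Change the script of Section~\ref{sec:script} as follows.
\begin{itemize}
\item Assign only flat systems to the boxes, and replace (\ref{ineq}) by $\Theta<2^M$.
\item In step 2, choose $u$ so that $u\times\{1\}\neq P(t)$ for every trace $t$.
\item Always take $v=\{1\}$.
\end{itemize}
Let $Y$ be the shape given by Proposition~\ref{prop:low}. Suppose a flat system paints a set that differs from $Y^c$ in finitely many cells, and choose a box as in Section~\ref{sec:proof}. Lemmas~\ref{lem:runs}, \ref{lem:inner} and~\ref{lem:splice} hold with the same proofs. Applying Lemma~\ref{lem:splice} to $\beta=\alpha$ gives a trace $t$ with $P(t)=u\times\{1\}$, contrary to the choice of $u$.
\end{proof}

Let $\mathcal W(\mathrm{aTAM},\tau)$ be the class of sets that have a scaling which weakly self-assembles in the aTAM at temperature $\tau$. Define $\mathcal W(\mathrm{GTAM},\tau)$ likewise.

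\begin{corollary}
$\mathcal W(\mathrm{aTAM},1)\subsetneq\mathcal W(\mathrm{aTAM},2)$, and
$\mathcal W(\mathrm{aTAM},1)\subsetneq\mathcal W(\mathrm{GTAM},1)\subsetneq\mathcal W(\mathrm{GTAM},2)$.
\end{corollary}
\begin{proof}
The inclusions follow by doubling glue strengths or by using empty geometries. The shapes $X$ and $Y$ show that they are strict.
\end{proof}

\appendix

\section{Details of the Temperature 2 Construction}\label{app:build}

This appendix proves Proposition~\ref{prop:build}. All coordinates are unscaled. Apart from the planter and the box interiors, the assembly is a union of disjoint rectangles, each built by the usual zig-zag technique~\cite{Win,RW}.

\subsection{Bars}

A \emph{bar} is a rectangle that grows in one of the four directions. Its \emph{rows} are perpendicular to that direction, and are traversed alternately one way and the other. Its \emph{width} is the length of a row. The first tile of a row attaches by a strength 2 glue to the last tile of the preceding row. Every other tile attaches by two strength 1 glues: a \emph{lateral} glue from its predecessor in the row, and a glue from the tile behind it.

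A \emph{stretch} is an interval of cells on one of the two sides parallel to the direction of growth. A bar can write a word on the outward glues of a stretch. Outside its stretches, a side exposes a fixed strength 1 \emph{default glue}.

A \emph{child} bar grows perpendicularly out of a stretch, and its width is the length of that stretch. The stretch spells the child's \emph{name}, padded with blanks and marked at both ends. The child's first tile attaches by a strength 2 glue to the most recently placed cell of the stretch.

\begin{lemma}\label{lem:bar}
Let \textsc{Plan} be a polynomial time algorithm that, given a name, outputs a number of rows, a bounded number of disjoint stretches with words to be written on them, and optionally a glue to be exposed along the end of the bar. There are a polynomial $p$ and a finite tile set with the following property. A bar with a name of length $\ell$ is built as \textsc{Plan} prescribes, provided that its width, its number of rows, and the number of rows before each stretch are at least $p(\ell)$.
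\end{lemma}
\begin{proof}
Each row is one pass of a finite state transducer. The lateral glues hold its state, and the glues between rows hold a tape with several tracks. Within two rows, the transducer can do all of the following on separate tracks:
\begin{itemize}
\item make one step of a Turing machine;
\item increment a binary counter, and compare it with boundedly many stored numbers;
\item read the next two symbols of boundedly many stored words, and carry them to either end of the row.
\end{itemize}
The bar counts its rows from the start, and meanwhile runs \textsc{Plan} on its name. For a suitable $p$, this computation fits in the width and finishes before the first stretch. The comparisons then tell the bar when each stretch begins and ends, and when to stop. Working one pair of rows ahead lets these events occur in rows of either parity.
\end{proof}

\subsection{Routes}

Box $k$ owns eight \emph{routes}, numbered $j=8k+1,\dots,8k+8$. Put $h(j,n)=9^n-j3^n$. For every \emph{stage} $n\ge k^2$, route $j$ has two legs:
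\begin{itemize}
\item a vertical leg on the line $x=j3^n$, rising to height $h(j,n)$;
\item a horizontal leg at that height, running east to $x=j3^{n+1}$.
\end{itemize}
The first vertical leg starts at height 1, and each later one starts where the preceding horizontal leg ends. We take $k_0$ large, so that $\frac23\,9^n\le h(j,n)\le 9^n$.

\begin{lemma}\label{lem:routes}
Two legs of different routes, of stages $n\le n'$, are at distance at least $3^{n'-1}$ in the maximum norm.
\end{lemma}
\begin{proof}
Let the routes be $j$ and $j'$, respectively.

Suppose $n=n'$, and assume $j<j'$. The vertical leg of $j$ is at least $3^n$ west of both legs of $j'$. The horizontal leg of $j$ is at least $3^n$ above both legs of $j'$.

Suppose $n<n'$. If $j<j'$, the leg of $j$ has $x\le j3^{n'}$ and the leg of $j'$ has $x\ge j'3^{n'}$. If $j>j'$, then route $j'$ already exists at stage $n$, so its leg of stage $n'$ lies at height at least $h(j',n'-1)$. The leg of $j$ lies at height at most $h(j,n)\le h(j,n'-1)\le h(j',n'-1)-3^{n'-1}$.
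\end{proof}

The bar along a leg of stage $n$ has width $3^{n-3}$, and lies east of the leg or above it. Where two consecutive bars meet, the corner belongs to the one built first, and the other is its child. By Lemma~\ref{lem:routes}, bars on different routes are disjoint.

\subsection{Couriers}

Each box has four couriers. In the table, $i$ stands for route $8k+i$.
\begin{center}
\begin{tabular}{c|c|c|c}
\textbf{Courier} & \textbf{Waits for} & \textbf{Ascends} & \textbf{Descends}\\ \hline
$L$ & \Left & 1 & 2\\
$C$ & \Fire & 3 & 4\\
$R$ & \Right & 6 & 5\\
$z$ & \Fire & 7 & 8
\end{tabular}
\end{center}
The name of a courier's bar consists of $k$ and $n$ in unary and a constant size description of its role. On the way down it also includes the argument of the command.

For an ascending vertical bar of stage $n$, \textsc{Plan} runs the script on input $k$ for $n$ steps. If the awaited command has not been issued, the courier continues along its route. Otherwise it turns at height $9^n/3$, where both of its routes are on their vertical legs of stage $n$. One horizontal bar takes it to its descending route, which it then follows backwards. The two routes are consecutive, so this crossing meets no other bar.

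\subsection{Landing}\label{app:landing}

Put $\lambda=3^{k^2}$, $w=\lambda/27$ and $x_i=(8k+i)\lambda$. The first leg of route $8k+i$ thus carries a bar on the columns $[x_i,x_i+w)$. The couriers finish as follows.

\begin{description}
\item[Courier $L$] descends to height 1. From its east side, at heights $[2m+1,2m+1+w)$, a bar called the \emph{lid} grows east over the columns $[x_2+w,x_3+w)$. The lid writes $u$ on its south side. From the last $w$ cells of its north side it starts courier $C$.
\item[Courier $C$] descends to height $2\lambda/3$. From the last $w$ cells of its west side, a bar runs west as far as column $x_3+w$. From the last $\kappa$ cells of that bar's south side, a bar of width $\kappa$ descends to height $2m+1$. The name of this narrow bar consists only of $k$, $f$ and its role.
\item[Courier $R$] descends to height $\lambda/3$. From the last $w$ cells of its west side, a bar runs west as far as column $x_3+w+\kappa$. From the last $w$ cells of that bar's south side, a bar descends to height 1 and writes $v$ on its west side.
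\item[Courier $z$] descends to height 1.
\end{description}

These bars are pairwise disjoint. In particular, courier $R$ passes below the point where courier $C$ turns west, and stops just east of the narrow bar. Define
\[
Q=[x_2+w-1,\;x_3+w+\kappa]\times[0,\,2m+1],\qquad z=(x_8,1),\qquad z'=(x_8,0).
\]
Within $Q\cup\{z\}$, couriers $L$, $C$, $R$ and $z$ cover exactly the parts named after them. The interior has width $\lambda+\kappa$, which is even.

The \emph{planter} is an infinite bar that grows east from the seed, with its north side on the line $y=0$. It widens southwards by one cell every second row, as in the usual Turing machine construction. For $k=k_0,k_0+1,\dots$ it computes the three stretches at $x_1$, $x_6$ and $x_7$, from which it starts couriers $L$, $R$ and $z$. This takes time polynomial in $k$, while consecutive boxes are more than $3^{k^2}$ apart. The planter covers every $F$ and every $z'$.

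We check the hypotheses of Lemma~\ref{lem:bar}. \textsc{Plan} runs in polynomial time, because $k$ and $n$ are given in unary. A bar of stage $n\ge k^2$ has a name of length $O(n+27^k)$, while its width and the number of rows before its first stretch are at least $3^{n-3}$. The one exception is the narrow bar, which has width $3^k$ and a name of length $O(k)$. So the hypotheses hold once $k_0$ is large enough.

\subsection{Filling the Interior}

The northeast cell of a block attaches by two strength 1 glues. The one from the north carries a pair of bits $(a,f_1)$, and the one from the east carries a pair $(b,f_2)$. Let $f'=f_1\vee f_2$. The other three cells attach by strength 2 glues.
\begin{itemize}
\item The northwest cell attaches to the northeast cell, and exposes $(b,f')$ to the west.
\item The southeast cell attaches to the northeast cell, and exposes $(a,f')$ to the south.
\item The hole is filled from the southeast cell, and only if $a=b=1$ or $f'=1$.
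\end{itemize}
The border supplies the first inputs.
\begin{itemize}
\item The channel exposes $(0,f)$ to the south.
\item The lid exposes $(1,0)$ above the eastern half of block column $i$ for each $i\in u$. Elsewhere it exposes the default glue. We identify the south-facing default glue with $(0,0)$.
\item The right wall exposes $(1,0)$ beside the upper half of block row $j$ if $j\in v$, and $(0,0)$ if $j\notin v$. These west-facing glues differ from the default glue.
\end{itemize}

Every block depends on the northeast block of the interior, which needs the channel. So the interior stays empty unless $\Fire$ is issued. If it is issued, the earlier commands were issued too, all four couriers land, and every block is built. The result is $I(u,v)$ if $f=0$, and $I$ if $f=1$.

The filling does not leave $I$, even if parts of the border are still missing. In the column of the left wall, no cell offers a suitable north input. In the row of the floor, no cell offers a suitable east input.

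\subsection{Correctness}

Every tile type has fixed input sides and is determined by its input glues. Tag each glue with the direction in which it passes information, so that an output glue can match only an input side.

An exposed strength 2 glue points only at the cell for which it is meant, and it admits only the intended tile. Every cooperative attachment uses either a lateral glue or a west-facing glue of the filling. A lateral glue points only at the next cell of its own row, and the filling was checked above. Since the bars and interiors are disjoint, induction along any assembly sequence shows that only intended tiles attach. Conversely, each intended tile can attach as soon as its inputs are present. Hence the system is directed, and its terminal assembly is as Proposition~\ref{prop:build} describes. \qed

\section{Details of the Geometric Construction}\label{app:low}

This appendix proves Proposition~\ref{prop:low}. Take the construction of Appendix~\ref{app:build} with $m=1$, and make one change. The right wall writes nothing. Instead, the northeast cell of the interior attaches by a strength 2 glue to the channel cell above it, with $a=0$, $b=1$ and $f'=f$. The resulting temperature 2 system has the required terminal assembly. We convert it to the GTAM by the idea of~\cite{FPSS}, in which one input is a glue and the other is read by geometry.

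\subsection{Every Input Is an Ancestor}

Call a glue \emph{active} if it has strength 2, or is lateral, or is a west-facing glue of the filling. Every tile other than the seed has exactly one active input. Call the neighbor on that side its \emph{parent}. The active glue determines which other side, if any, is an input.

We claim that the neighbor on this other side is always an ancestor of the tile. Within a bar this is clear, since the tile behind lies in the preceding row. For the first row of a child bar, it holds because the child starts at the most recent cell of its stretch. For the filling, the other input is a cell of the channel or of the lid, and we check two parities.
\begin{itemize}
\item The narrow bar has $2\lambda/3-2m-1$ rows, an odd number, and its first row runs east. So its last tile is the easternmost cell of the channel, where the filling starts. The whole channel is therefore ancestral to the filling.
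\item The lid has $\lambda$ rows, an odd number, and its first row runs north. So its last tile is the one from which courier $C$ starts. The whole lid is therefore ancestral to the channel.
\end{itemize}

\subsection{Replacing Glues by Geometry}

Give the active glues strength 1 and erase all the others. Provide a slot $(d,g)$ for each direction $d$ and each original glue $g$.
\begin{itemize}
\item An output face that exposes $g$ in direction $d$ fills only the slot $(d,g)$.
\item An input face that expects $g$, arriving in direction $d$, fills all slots $(d,g')$ with $g'\ne g$.
\item A face with no original glue has empty geometry.
\end{itemize}
An input face is then compatible with the output face opposite it exactly when their original glues agree. Two opposite output faces are always compatible, because they point in different directions. So no two intended tiles clash.

Suppose an active glue points at an empty cell where it is meant to place a tile. The other input of that tile, if it has one, is an ancestor and so is already present. Its geometry excludes every tile type but the intended one.

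Only one other active glue in each box can point at an empty cell. This is the west-facing glue of the last block, which points into the column of the left wall. The cell north of that position is the top corner of the left wall. It is present, because the lid starts from it. Its south face carries an internal glue of a bar, so it clashes with every filling tile that could attach there.

Thus only intended tiles attach, and each can attach once its parent is present. The GTAM system is directed at temperature 1, and its terminal assembly has the required domain. \qed

\end{document}
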